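\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The one-dimensional Vlasov-Poisson system]{On the large time behavior of large solutions to the one-dimensional Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp decay and modified scattering for all compactly supported $C^1$ solutions of the repulsive Vlasov-Poisson system on the line, with no smallness assumption. The proof rests on the convergence of a nonlinear version of the scattering mass, and gives the universal law $t^2\Vert\rho(t)\Vert_{L^\infty}\to2$. The rate $t^{-2}$ can fail for H\"older continuous data.
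\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Vlasov-Poisson system on the line}

A collisionless plasma with one species of particles and planar symmetry is described by a function $f(t,x,v)\ge0$, $(x,v)\in\R^2$, which solves
\begin{equation}\label{VP}
\begin{cases}
\partial_tf+v\partial_xf+E\partial_vf=0,\qquad f(0)=f_0,\\[2pt]
E(t,x)=\frac12\int_{\R}\sign(x-y)\rho(t,y)\,dy,\qquad \rho(t,x)=\int_\R f(t,x,v)\,dv.
\end{cases}
\end{equation}
Classical solutions are global \cite{Iordanskii,Glassey}. The field does not decay, since $E\to\pm M/2$ as $x\to\pm\infty$, where $M$ is the total mass. Thus even small solutions end up far from free streaming. A self-similar expansion was found in \cite{BFFM}, and Batt, Kunze and Rein \cite{BKR} showed that it attracts all solutions in a weak sense; see also \cite{DolbeaultRein}. In this expansion the mass spreads over an interval of length comparable to $t^2$, which suggests that $\rho$ decays like $t^{-2}$. However, the best pointwise bound known to us is the free streaming rate $t^{-1}$ (see \cite{BKR,GPS}). The sharp rate and the asymptotics of $f$ along trajectories have remained open, even for small data. The scarcity of results in dimension one is pointed out in \cite{IRW,Huang}.

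Much more is known for related problems. In dimension three, small solutions decay at the linear rate \cite{BardosDegond} and exhibit modified scattering \cite{ChoiKwon}. Ionescu, Pausader, Wang and Widmayer \cite{IPWW} made the correction explicit by isolating a quantity, the \emph{scattering mass}, which converges and drives the asymptotic dynamics. Large radial solutions are studied in \cite{Horst,Pankavich} in dimension three and in \cite{BMP} in dimension two. On the line, the screened equation has been treated for small Gevrey data \cite{IRW,Wei}. Recently Huang \cite{Huang} proved modified scattering for data of any size in the presence of a repulsive harmonic potential, which disperses the particles exponentially fast. Here we adapt the idea of \cite{IPWW} to \eqref{VP}, where the leading dispersion is produced by the nonlinearity itself.

\subsection{Main result}

The following theorem describes every compactly supported classical solution.

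\begin{theorem}\label{MainTheorem}
Let $f_0\in C^1_c(\R^2)$ be nonnegative, with mass $M>0$ and support in $\{|x|\le R\}$, and let
\[
K:=\int_\R\sup_{v}|\partial_vf_0(x,v)|\,dx.
\]
Then the solution of \eqref{VP} satisfies
\begin{equation}\label{Decay}
\Vert\rho(t)\Vert_{L^\infty}\le\frac{6KR+15}{t^2}\quad\text{for all }t>0,\qquad\qquad\lim_{t\to\infty}t^2\Vert\rho(t)\Vert_{L^\infty}=2,
\end{equation}
and, as $t\to\infty$,
\begin{equation}\label{Profile}
t^2\rho(t,\tfrac12at^2)\to2\cdot\mathbf 1_{[-M/2,M/2]}(a)\qquad\text{in }L^q(\R_a),\quad1\le q<\infty.
\end{equation}
Moreover, there exist an open set $\cA\subset(-M/2,M/2)$ of full measure, continuous functions $b,c:\cA\to\R$, and a continuous function $f_\infty:\cA\times\R\to[0,\infty)$ with $\int f_\infty(a,p)\,dp=2$, such that for every $\eps>0$
\begin{equation}\label{ModScat}
f\Big(t,\ \tfrac12at^2+b(a)t+c(a),\ at+b(a)+\frac{p}{t^2}\Big)=f_\infty(a,p)+O(t^{-1+\eps}),
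\end{equation}
uniformly for $p\in\R$ and $a$ in compact subsets of $\cA$. Finally, for each trajectory issued from $\{f_0>0\}$ there are $a\in\cA$ and $\xi\in\R$ such that
\begin{equation}\label{Traj}
X(t)=\tfrac12at^2+b(a)t+c(a)-\frac{\xi}{t}+O(t^{-2+\eps}).
\end{equation}
\end{theorem}

The regularity assumption cannot be lowered on the H\"older scale.

\begin{theorem}\label{HolderTheorem}
There is a compactly supported $f_0\ge0$, belonging to $C^\alpha(\R^2)$ for every $\alpha<1$, which launches a solution of \eqref{VP} whose density is bounded on bounded time intervals and satisfies
\[
\limsup_{t\to\infty}t^2\Vert\rho(t)\Vert_{L^\infty}=\infty.
\]
\end{theorem}

We add several comments.

\begin{remark}
\noindent
\begin{enumerate}
\item The limit $2$ in \eqref{Decay} does not depend on the solution, and the profile \eqref{Profile} depends only on its mass. Further information about the data appears in $b$, $c$ and $f_\infty$.

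\item If $f$ solves \eqref{VP}, then so does
\begin{equation}\label{Scaling}
f^{\lambda,\ell}(t,x,v):=(\lambda\ell)^{-1}f(t/\lambda,\,x/\ell,\,\lambda v/\ell),\qquad\lambda,\ell>0.
\end{equation}
Both $KR$ and $\sup_{t,x}t^2\rho$ are invariant under \eqref{Scaling}. Thus \eqref{Decay} is an a priori estimate at critical regularity, for data of any size. It involves neither the mass nor the size of the velocities.

\item By \eqref{ModScat}, the velocities present at a given point spread over a range of size $t^{-2}$, as opposed to $t^{-1}$ for free streaming. The Jacobian of the change of variables in \eqref{ModScat} is formally $1/2$ to leading order, and $\frac12\iint f_\infty\,da\,dp=M$, so the limit accounts for all of the mass.

\item The set $\cA$ need not be an interval. For two beams which move apart fast enough, $b$ jumps at the acceleration which separates them.

\item The repulsive sign is essential, since the attractive system has steady states. We do not treat neutral plasmas, data with unbounded spatial support, or the construction of wave operators.
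\end{enumerate}
\end{remark}

\subsection{Method}

For free streaming, $t\rho(t,y+tw)$ converges to $\int f_0(x,w)\,dx$. It is shown in \cite{IPWW} that, for small solutions in dimension three, the corresponding quantity still converges and that its limit determines the asymptotic field. On the line, free streaming has to be replaced by the nonlinear flow. If $X(t;y,w)$ is the trajectory with initial position $y$ and initial velocity $w$, we define the \emph{scattering mass} by
\begin{equation}\label{ScatteringMass}
m_t(y,w):=\rho(t,X)\,J,\qquad J:=\partial_wX(t;y,w).
\end{equation}
It governs both the field and the spreading of the trajectories, since
\begin{equation}\label{Dynamic}
\partial_w\big[E(t,X)\big]=m_t,\qquad\frac{d^2J}{dt^2}=m_t.
\end{equation}
If $m_t\to m_\infty>0$, then $J\simeq\frac12m_\infty t^2$ and $\rho=m_t/J\simeq2t^{-2}$. The limit $m_\infty$ cancels, which explains the universal constant.

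As in \cite{IPWW}, the convergence of $m_t$ follows from a uniform bound on one quantity, together with slow growth of the remaining derivatives. There, these estimates are closed by smallness. This is not possible here, because the coefficient $2t^{-2}$ in the linearized flow is critical and does not become small with the data. Our main new observation is a maximum principle. The derivative of $\ln J$ with respect to the final position is an average of $\partial_x\rho$ along the trajectory, and the exact identity \eqref{Identity} shows that the resulting nonlinear feedback has total weight less than one. This bounds the derivative by $K/2$ for all times. A convexity argument gives the decay of $\rho$ on intervals of length $1$ or more, and the maximum principle turns it into a pointwise bound.

The convexity of $J$ is classical and is the source of the known rate $t^{-1}$. The repulsive sign is also the basis of the large data argument in \cite{Huang}. Distortion bounds and stable curves are borrowed from hyperbolic dynamics.

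Section \ref{Notations} sets up the two-point problem for the trajectories and contains the averaged decay estimate. In Section \ref{NAI} we prove the pointwise bounds and the convergence of the scattering mass. Section \ref{NAII} completes the proof of Theorem \ref{MainTheorem}, and Section \ref{Holder} proves Theorem \ref{HolderTheorem}.

\section{Notations and preliminary estimates}\label{Notations}

Until the end of Section \ref{NAII}, $f_0$ is as in Theorem \ref{MainTheorem}, and implicit constants may depend on $f_0$. Primes denote time derivatives along trajectories, and $\Sigma:=[-R,R]\times\R$. From the classical theory we only use that \eqref{VP} has a unique global $C^1$ solution, which is constant along trajectories and compactly supported on bounded time intervals. In particular $|E|\le M/2$, and $\rho$ and $\partial_x\rho$ are continuous and bounded on $[0,T]\times\R$ for each $T$.

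For $z=(y,w)\in\R^2$, let $X(t;z)$, $V(t;z)$ solve
\[
X'=V,\qquad V'=E(t,X),\qquad(X,V)(0)=z.
\]
Since $\partial_xE=\rho$ is $C^1$, these functions are $C^2$ in $z$. The difference $\delta$ of two trajectories satisfies $\delta''=\bar\rho\,\delta$, where $\bar\rho\ge0$ is the mean of $\rho$ between them. Hence
\begin{equation}\label{Convex}
t\mapsto|X(t;z)-X(t;\tilde z)|\quad\text{is convex.}
\end{equation}
The Jacobi fields $J=\partial_wX$ and $P=\partial_yX$ solve $\zeta''=\rho(t,X)\zeta$, with $(J,J')(0)=(0,1)$ and $(P,P')(0)=(1,0)$. They are positive and convex for $t>0$, and $PJ'-P'J=1$. Using also $(tJ'-J)'=t\rho J$, we find for $0<s\le t$
\begin{equation}\label{JBounds}
J(t)\ge t,\qquad\frac{J(s)}{J(t)}\le\frac st,\qquad\frac1t\le\frac{J'(t)}{J(t)}\le\frac1t+t\sup_{[0,t]\times\R}\rho.
\end{equation}

It follows that $w\mapsto X(t;y,w)$ is a diffeomorphism of $\R$ for $t>0$. We denote its inverse by $x\mapsto W(t,x,y)$. Thus there is a unique trajectory from $(0,y)$ to $(t,x)$, namely
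\[
Y(s):=X(s;y,W(t,x,y)),\qquad0\le s\le t,
\]
and we write $\cJ(t,x,y)$ and $\cV(t,x,y)$ for the values of $J$ and $V$ at its endpoint. The chain rule gives
\begin{equation}\label{ChainRule}
\partial_xW=\frac1\cJ,\qquad\partial_yW=-\frac{P(t)}{J(t)},\qquad\partial_x\cV=\frac{J'(t)}{J(t)},\qquad\partial_y\cV=-\frac1\cJ.
\end{equation}
Since $(P/J)'=-J^{-2}$, we have $P(t)/J(t)\le P(1)/J(1)$ for $t\ge1$, so that
\begin{equation}\label{Slope}
|\partial_yW(t,x,y)|\lesssim1\qquad\text{for }t\ge1,\ x,y\in\R.
\end{equation}
Similarly,
\begin{equation}\label{PathDer}
\partial_xY(s)=\frac{J(s)}{J(t)},\qquad\partial_yY(s)=H(s):=P(s)-\frac{P(t)}{J(t)}J(s)=J(s)\int_s^t\frac{d\sigma}{J(\sigma)^2}.
\end{equation}
The function $H$ is nonnegative and convex, with $H(0)=1$ and $H(t)=0$. Together with \eqref{JBounds}, this shows that
\begin{equation}\label{HBounds}
0\le H(s)\le1,\qquad J(s)H(s)\le\int_s^t\frac{s^2}{\sigma^2}\,d\sigma\le s.
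\end{equation}
Finally, $y\mapsto\cV(t,x,y)$ is a decreasing bijection of $\R$, and $f(t,x,\cV)=f_0(y,W)$. Therefore, for continuous $\varphi$,
\begin{equation}\label{Representation}
\int_\R\varphi(v)f(t,x,v)\,dv=\int_{-R}^R\varphi(\cV)\,g\,dy,\qquad g(t,x,y):=\frac{f_0(y,W(t,x,y))}{\cJ(t,x,y)}.
\end{equation}

\subsection{Dispersive estimates}

Taking $\varphi=1$ in \eqref{Representation} and using $\cJ\ge t$ recovers the rate $t^{-1}$. On average, the repulsion gives more.

\begin{lemma}\label{DispLemma}
For every $t>0$ and every bounded interval $I$,
\begin{equation}\label{Coarse}
\int_I\rho(t,x)\,dx\le\frac{2}{t^2}\big(\sqrt{2R}+\sqrt{|I|}\big)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $I=[x_-,x_+]$, let $\mu$ be the left-hand side of \eqref{Coarse}, and let $Y_\pm$ be the trajectory from $(0,\pm R)$ to $(t,x_\pm)$. By \eqref{PathDer}, $Y(s)$ is nondecreasing in $x$ and in $y$. Hence every particle which lies in $I$ at time $t$ stays between $Y_-$ and $Y_+$ on $[0,t]$. The width $\delta=Y_+-Y_-\ge0$ then satisfies
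\[
\delta''(s)=\int_{Y_-(s)}^{Y_+(s)}\rho(s,x)\,dx\ge\mu,\qquad\delta(0)=2R,\qquad\delta(t)=|I|.
\]
For $0<\vartheta<1$ we deduce that
\[
0\le\delta(\vartheta t)\le2R(1-\vartheta)+|I|\vartheta-\tfrac12\mu t^2\vartheta(1-\vartheta).
\]
Thus $\frac12\mu t^2\le2R/\vartheta+|I|/(1-\vartheta)$, and it remains to minimize in $\vartheta$.
\end{proof}

To pass to small scales we need to know how $\cJ$ varies.

\begin{lemma}\label{VarLemma}
Fix $t>0$ and $x,y\in\R$. Along the trajectory $Y$ from $(0,y)$ to $(t,x)$, let $\omega(s):=J(s)^2H(s)/J(t)$. Then $0\le\omega(s)\le s^2/t$, and
\begin{equation}\label{Variation}
\partial_x\ln\cJ=\int_0^t\omega\,\partial_x\rho(s,Y)\,ds,\qquad\partial_y\ln\cJ=\int_0^tJH^2\,\partial_x\rho(s,Y)\,ds.
\end{equation}
In addition,
\begin{equation}\label{Identity}
\int_0^t\omega\,\Big[\rho(s,Y)+2\Big(\frac{J'}{J}\Big)^2\Big]\,ds=1.
\end{equation}
\end{lemma}

\begin{proof}
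The bound on $\omega$ follows from \eqref{JBounds} and \eqref{HBounds}. Let $\partial$ stand for $\partial_x$ or $\partial_y$, let $\zeta(s)=\partial[J(s;y,W(t,x,y))]$, and let $Q(s)=\partial_x\rho(s,Y(s))\,\partial Y(s)$. Then $\zeta''=\rho\zeta+QJ$ and $\zeta(0)=\zeta'(0)=0$. Hence $(\zeta'J-\zeta J')'=QJ^2$, and
\[
\frac{\zeta(t)}{J(t)}=\int_0^t\frac{1}{J(\sigma)^2}\int_0^\sigma QJ^2\,ds\,d\sigma=\int_0^tQ\,JH\,ds.
\]
With \eqref{PathDer}, this is \eqref{Variation}.

Since $\rho J=J''$, the left-hand side of \eqref{Identity} equals
\[
\frac1{J(t)}\int_0^t\big(J''J^2+2(J')^2J\big)\frac HJ\,ds=\frac1{J(t)}\int_0^t\big(J'J^2\big)'\,\frac HJ\,ds.
\]
We integrate by parts, using $(H/J)'=-J^{-2}$. The boundary term $J'JH$ vanishes at $s=0$ and at $s=t$, and what remains is $J(t)^{-1}\int_0^tJ'\,ds=1$.
\end{proof}

\section{Nonlinear analysis I: a priori bounds}\label{NAI}

The estimates on the solution are collected in the following proposition.

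\begin{proposition}\label{MainProp}
For all $t>0$ and $x,y\in\R$,
\begin{equation}\label{Uniform}
|\partial_x\ln\cJ|\le\frac K2,\qquad t^2\rho\le A:=6KR+15,\qquad\int_{-R}^R|\partial_xg|\,dy\lesssim t^{-2},
\end{equation}
and $\limsup_{t\to\infty}t^2\Vert\rho(t)\Vert_{L^\infty}\le2$. For every $\eta>0$ and $\eps>0$,
\begin{align}
J(t;z)&\gtrsim_\eta\frac{t^2}{\ln t}&&\text{if }t\ge2,\ f_0(z)\ge\eta,\label{Growth}\\
\cJ(t,x,y)&\lesssim_\eps t^\eps\cJ(t,\tilde x,\tilde y)&&\text{if }t\ge1,\ |x-\tilde x|\le2R,\ |y|,|\tilde y|\le R.\label{Distortion}
\end{align}
In addition, there are bounded continuous functions $m_\infty\ge0$, $\theta$ and $\widetilde E$ on $\Sigma$ such that, for $t\ge1$ and $0<\eps<1$, uniformly on $\Sigma$,
\begin{equation}\label{Convergence}
m_t=m_\infty+O(t^{-1+\eps}),\qquad J^2\frac{d}{dt}E(t,X)=\theta+O(t^{-1+\eps}),\qquad E(t,X)=\widetilde E+O(t^{-2}).
\end{equation}
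The asymptotic field is determined by the scattering mass:
\begin{equation}\label{AsymptoticField}
\widetilde E(y,w)=\frac12\int_\R\sign(w-\tilde w)\,m_\infty(y,\tilde w)\,d\tilde w.
\end{equation}
\end{proposition}

We prove \eqref{Uniform} in Subsections \ref{MaxPrinciple} and \ref{DecaySection}. Subsection \ref{LargeTimes} gives the bound on the upper limit together with \eqref{Growth} and \eqref{Distortion}. The scattering mass is treated in Subsection \ref{MassSection}.

\subsection{The maximum principle}\label{MaxPrinciple}

Let
\[
L(t):=\sup_{x,y}|\partial_x\ln\cJ(t,x,y)|,\qquad S(t):=\sup_x\int_{-R}^R\frac{|\partial_vf_0(y,W)|}{\cJ^2}\,dy\le\frac K{t^2}.
\]
Differentiating the formula for $g$ in \eqref{Representation}, we obtain
\begin{equation}\label{GradRho}
|\partial_x\rho(t,x)|\le\int_{-R}^R|\partial_xg|\,dy\le S(t)+L(t)\rho(t,x).
\end{equation}

Fix $T>0$. By \eqref{Variation} and the bound on $\omega$, the number $L^\ast:=\sup_{0<t\le T}L(t)$ is finite. For $0<t\le T$ and $x,y\in\R$, let $\beta:=\int_0^t\omega s^{-2}\,ds$. Since $J'/J\ge1/s$, the identity \eqref{Identity} implies
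\begin{equation}\label{Weights}
\int_0^t\omega\,\rho(s,Y)\,ds\le1-2\beta.
\end{equation}
Inserting \eqref{GradRho} in \eqref{Variation} now gives
\[
|\partial_x\ln\cJ(t,x,y)|\le K\beta+L^\ast(1-2\beta)=L^\ast-(2L^\ast-K)\beta.
\]
By the last bound in \eqref{JBounds}, the bracket in \eqref{Identity} is at most $C_Ts^{-2}$, where $C_T$ does not depend on $(t,x,y)$. Hence $\beta\ge1/C_T$. If we had $2L^\ast>K$, taking the supremum would give $L^\ast\le L^\ast-(2L^\ast-K)/C_T$, which is impossible. Therefore $L(t)\le K/2$ for all $t>0$.

\subsection{Decay of the density}\label{DecaySection}

Fix $t>0$ and let $\psi:=t^2\rho(t,\cdot)+2$. By \eqref{GradRho} and the previous step,
\[
|\partial_x\psi|\le K+\tfrac K2t^2\rho=\tfrac K2\psi.
\]
Note that $K>0$, since $f_0\ne0$ has compact support. On the interval $I$ of length $4/K$ centered at $x$, we thus have $\psi\ge\psi(x)/e$. By Lemma \ref{DispLemma},
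\[
\frac{\psi(x)}{e}\,|I|\le\int_I\psi\le8R+6|I|.
\]
Hence $t^2\rho(t,x)\le e(2KR+6)-2\le A$. The last bound in \eqref{Uniform} then follows from \eqref{GradRho}.

\subsection{Improved bounds for large times}\label{LargeTimes}

By \eqref{Variation} and \eqref{HBounds},
\begin{equation}\label{YDer}
|\partial_y\ln\cJ(t,x,y)|\le\Lambda(t):=\int_0^ts\Vert\partial_x\rho(s)\Vert_{L^\infty}\,ds.
\end{equation}
The bounds just proved give $\Lambda(t)\lesssim\ln t$ for $t\ge2$.

\subsubsection{Growth of the Jacobi field}

Let $z=(y,w)$ with $f_0(z)\ge\eta$, let $t\ge2$, and let $x=X(t;z)$. By \eqref{Slope} and \eqref{YDer}, there is $\kappa=\kappa(\eta)>0$ such that
\[
f_0(\tilde y,W(t,x,\tilde y))\ge\frac\eta2\quad\text{and}\quad\cJ(t,x,\tilde y)\le2J(t;z)\qquad\text{whenever }|\tilde y-y|\le\frac{\kappa}{\ln t}.
\]
Then \eqref{Representation} gives $J''=\rho J\ge\kappa\eta/(2\ln t)$. Integrating twice and recalling that $J\ge t$, we obtain \eqref{Growth}.

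\subsubsection{The gradient of the density}

We claim that
\begin{equation}\label{LittleO}
\lim_{t\to\infty}t^2\Vert\partial_x\rho(t)\Vert_{L^\infty}=0.
\end{equation}
Since $f_0\ge0$, the derivative $\partial_vf_0$ vanishes wherever $f_0$ does. By compactness,
\[
\nu(\eta):=\sup\{|\partial_vf_0(z)|:\ f_0(z)\le\eta\}\to0\qquad\text{as }\eta\to0.
\]
In the integral defining $S$, we use $\cJ\ge t$ where $f_0(y,W)\le\eta$ and \eqref{Growth} elsewhere. This gives $t^2S(t)\le2R\nu(\eta)+C_\eta t^{-2}\ln^2t$ for $t\ge2$, and so $t^2S(t)\to0$.

Next, \eqref{Uniform} shows that $\int_0^t\omega\rho\,ds\le A\beta$. Combined with \eqref{Weights}, this yields
\[
\int_0^t\omega\rho\,ds\le\frac{A}{A+2},\qquad\beta\le\frac12.
\]
For $t\ge T$ we split the first integral in \eqref{Variation} at $s=T$ and find
\[
L(t)\le\frac1t\int_0^Ts^2\Vert\partial_x\rho(s)\Vert_{L^\infty}\,ds+\frac12\sup_{s\ge T}s^2S(s)+\frac A{A+2}\sup_{s\ge T}L(s).
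\]
Letting $t\to\infty$ and then $T\to\infty$, we get $\limsup L\le\frac A{A+2}\limsup L$. Since $L$ is bounded, it tends to $0$, and \eqref{LittleO} follows from \eqref{GradRho}.

\subsubsection{Consequences}

By \eqref{LittleO}, $\Lambda(t)=o(\ln t)$. For $x,\tilde x,y,\tilde y$ as in \eqref{Distortion}, the logarithms of $\cJ(t,x,y)$ and $\cJ(t,\tilde x,\tilde y)$ differ by at most $KR+2R\Lambda(t)$, which proves \eqref{Distortion}. Moreover, Lemma \ref{DispLemma} gives, for every $\ell>0$,
\[
t^2\rho(t,x)\le\frac2\ell\big(\sqrt{2R}+\sqrt\ell\big)^2+\ell\,t^2\Vert\partial_x\rho(t)\Vert_{L^\infty}.
\]
Letting $t\to\infty$ and then $\ell\to\infty$, we conclude that $\limsup t^2\Vert\rho(t)\Vert_{L^\infty}\le2$.

\subsection{Convergence of the scattering mass}\label{MassSection}

Consider the moments
\[
N_k(t,x,V):=\int_\R(V-v)^kf(t,x,v)\,dv,\qquad k=1,2.
\]
From \eqref{VP} we have $\partial_tE=-\int vf\,dv$. Along any trajectory, \eqref{VP} therefore gives
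\begin{equation}\label{Moments}
\frac d{dt}E(t,X)=N_1,\qquad\frac d{dt}\rho(t,X)=\partial_xN_1,\qquad\frac d{dt}N_1(t,X,V)=\partial_xN_2,
\end{equation}
where $\partial_x$ is taken at fixed $V$ and the right-hand sides are evaluated at $(t,X,V)$.

Fix $z=(y,w)\in\Sigma$ and $t\ge1$, write $x=X(t;z)$ and $r=J'/J$, and let
\[
h:=\int_{-R}^R\frac{d\tilde y}{\cJ(t,x,\tilde y)}.
\]
By \eqref{JBounds} and \eqref{Distortion}, we have $h\le2R/t$ and $hJ\lesssim_\eps t^{\eps/2}$. Note that $V=\cV(t,x,y)$ and $r=\partial_x\cV(t,x,y)$. By \eqref{ChainRule},
\[
\partial_y\cV=-\cJ^{-1},\qquad\partial_y\partial_x\cV=\cJ^{-1}\partial_x\ln\cJ.
\]
Hence, for $|\tilde y|\le R$,
\begin{equation}\label{Spread}
|V-\cV(t,x,\tilde y)|\le h,\qquad|r-\partial_x\cV(t,x,\tilde y)|\le\tfrac K2h.
\end{equation}
By \eqref{Representation}, $N_k=\int(V-\cV)^kg\,d\tilde y$. We differentiate in $x$ and use \eqref{Spread} and \eqref{Uniform}:
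\begin{align*}
\partial_xN_1&=-\int\partial_x\cV\,g\,d\tilde y+\int(V-\cV)\,\partial_xg\,d\tilde y=-r\rho+O(ht^{-2}),\\
\partial_xN_2&=-2\int(V-\cV)\,\partial_x\cV\,g\,d\tilde y+\int(V-\cV)^2\partial_xg\,d\tilde y=-2rN_1+O(h^2t^{-2}).
\end{align*}
The leading terms cancel against the derivatives of $J$ and $J^2$. Thus \eqref{Moments} yields
\[
|(\rho J)'|\lesssim\frac{hJ}{t^2}\lesssim t^{-2+\eps},\qquad|(J^2N_1)'|\lesssim\frac{(hJ)^2}{t^2}\lesssim t^{-2+\eps},\qquad\Big|\frac d{dt}E(t,X)\Big|\le h\rho\lesssim t^{-3}.
\]
At $t=1$ the three differentiated quantities are bounded on $\Sigma$, so \eqref{Convergence} follows by integration.

Finally, \eqref{Dynamic} and the uniform convergence of $m_t$ show that $\widetilde E$ is $C^1$ in $w$, with $\partial_w\widetilde E=m_\infty$. For each $t>0$ we have $E(t,X(t;y,w))\to\pm M/2$ as $w\to\pm\infty$. By uniform convergence, $\widetilde E$ has the same limits, which gives \eqref{AsymptoticField}. This proves Proposition \ref{MainProp}.\qed

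\section{Nonlinear analysis II: asymptotic flow and modified scattering}\label{NAII}

We may assume that $0<\eps<1/4$. Integrating $J''=m_t$ with the help of \eqref{Convergence}, we obtain, uniformly on $\Sigma$,
\begin{equation}\label{JAsymptotics}
J'=m_\infty t+O(t^\eps),\qquad J=\tfrac12m_\infty t^2+O(t^{1+\eps}).
\end{equation}
Fix a compact set $\cK\subset\{f_0>0\}$, on which the constants may now depend, and let
\[
\cT:=\{(t,x):\ t\ge1,\ |x-X(t;z)|\le2R\text{ for some }z\in\cK\}.
\]
By \eqref{Convex}, a trajectory issued from $\Sigma$ which lies in $\cT$ at time $t$ does so throughout $[1,t]$. We first describe the flow in this region.

\begin{proposition}\label{FlowProp}
There are $T_0,\kappa>0$ with the following properties.
\begin{enumerate}
\item If a trajectory issued from $z\in\Sigma$ lies in $\cT$ at time $T_0$, then $m_\infty(z)\ge\kappa$. For $(t,x)\in\cT$ with $t\ge T_0$, and for $|y|\le R$,
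\begin{equation}\label{Tube}
t^2\lesssim\cJ\lesssim t^2,\qquad t\,\partial_x\cV=2+O(t^{-1+\eps}),\qquad t^2\rho=2+O(t^{-1+\eps}).
\end{equation}

\item If a trajectory issued from $z\in\Sigma$ lies in $\cT$ for all $t\ge1$, then there are numbers $b(z)$, $c(z)$ and $\xi(z)=O(1)$ such that, uniformly in $z$,
\begin{equation}\label{Expansion}
\begin{split}
X(t;z)&=\tfrac12\widetilde E(z)t^2+b(z)t+c(z)-\xi(z)t^{-1}+O(t^{-2+\eps}),\\
V(t;z)&=\widetilde E(z)t+b(z)+\xi(z)t^{-2}+O(t^{-3+\eps}).
\end{split}
\end{equation}
The functions $b$ and $c$ are continuous on $\cK$.

\item For $z\in\cK$ and $|y|\le R$ there is a point $\Gamma(z,y)=(y,w_\infty)$ whose trajectory lies in $\cT$ for all $t\ge1$ and satisfies
\begin{equation}\label{Stable}
X(t;\Gamma(z,y))-X(t;z)=O(t^{-1}),
\end{equation}
uniformly in $z$ and $y$. In particular, $\widetilde E$, $b$ and $c$ take the same values at $z$ and at $\Gamma(z,y)$.
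\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that the trajectory lies in $\cT$ at a time $T\ge2$. By \eqref{Growth}, \eqref{Distortion} and \eqref{JAsymptotics},
\[
\frac{T^{2-\eps}}{\ln T}\lesssim J(T)\le\tfrac12m_\infty T^2+CT^{1+\eps},
\]
with constants independent of $T$. Fixing $T=T_0$ large, we get $m_\infty\ge\kappa>0$. This applies to the trajectory from $(0,y)$ to any $(t,x)\in\cT$ with $t\ge T_0$. Since $\partial_x\cV=J'/J$ and $\rho=m_t/J$, the bounds \eqref{Tube} follow from \eqref{JAsymptotics} and \eqref{Convergence}, after increasing $T_0$.

(2) Let $\xi:=2\theta/(3m_\infty^2)$, which is bounded by (1). From \eqref{Convergence} and \eqref{JAsymptotics} we get
\[
\frac d{dt}E(t,X)=6\xi t^{-4}+O(t^{-5+\eps}),\qquad\text{hence}\qquad X''=\widetilde E-2\xi t^{-3}+O(t^{-4+\eps}).
\]
Two more integrations give \eqref{Expansion}. On $\cK$, the functions $b=\lim(V-\widetilde Et)$ and $c=\lim(X-\frac12\widetilde Et^2-bt)$ are uniform limits of continuous functions.

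(3) Let $w_t:=W(t,X(t;z),y)$. Differentiating the relation $X(t;y,w_t)=X(t;z)$ in $t$, and using \eqref{Spread} and \eqref{Tube}, we find for $t\ge T_0$
\[
\frac{dw_t}{dt}=\frac{V(t;z)-\cV(t,X(t;z),y)}{\cJ(t,X(t;z),y)}=O(t^{-4}).
\]
Thus $w_t=w_\infty+O(t^{-3})$ for some $w_\infty$. By \eqref{Convex}, $|X(s;y,w_t)-X(s;z)|\le2R$ for $s\le t$. Letting $t\to\infty$, we obtain the same bound for the trajectory of $(y,w_\infty)$, at all times. Consequently, the segment between $X(t;z)$ and $X(t;y,w_\infty)$ lies in $\cT$. Along this segment $W(t,\cdot,y)$ varies by $|w_t-w_\infty|\lesssim t^{-3}$, while $\partial_xW=1/\cJ\gtrsim t^{-2}$. Its length is therefore $O(t^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
The first bound in \eqref{Decay} is part of \eqref{Uniform}. We define
\[
\cA:=\widetilde E(\{f_0>0\})\subset[-M/2,M/2].
\]

\medskip

\emph{Step 1: the set $\cA$.} By Proposition \ref{FlowProp}(1), $\partial_w\widetilde E=m_\infty>0$ on $\{f_0>0\}$. Hence $\cA$ is open, and each compact subset of $\cA$ is contained in $\widetilde E(\cK)$ for some compact $\cK\subset\{f_0>0\}$. The function $E(t,\cdot)+M/2$ is the cumulative distribution function of $\rho(t)$. Therefore $z\mapsto E(t,X(t;z))$ pushes $f_0\,dz$ forward to the Lebesgue measure on $[-M/2,M/2]$. By uniform convergence, so does $\widetilde E$. It follows that $\cA$ has full measure.

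\medskip

\emph{Step 2: $b$ and $c$ depend only on the acceleration.} Let $z_1=(y_1,w_1)$ and $z_2$ be points of $\{f_0>0\}$ with $\widetilde E(z_1)=\widetilde E(z_2)$. The function $\widetilde E(y_1,\cdot)$ is nondecreasing, and has a positive derivative at $w_1$, so it takes the value $\widetilde E(z_1)$ only at $w_1$. Hence $\Gamma(z_2,y_1)=z_1$. By \eqref{Stable}, $b$ and $c$ agree at $z_1$ and $z_2$.

We may thus regard $b$ and $c$ as functions of $a=\widetilde E(z)\in\cA$. They are continuous, because $\widetilde E(y_1,\cdot)$ has a continuous local inverse. Now \eqref{Traj} follows from \eqref{Expansion}.

\medskip

\emph{Step 3: modified scattering.} Let $a=\widetilde E(z)$ with $z\in\cK$, and set
\[
x_t(a):=\tfrac12at^2+b(a)t+c(a),\qquad F_t(a,p):=f\big(t,x_t(a),at+b(a)+pt^{-2}\big).
\]
For $|y|\le R$, write $\Gamma=\Gamma(z,y)=(y,w_\infty(y))$ and $\xi(y)=\xi(\Gamma)$. By Proposition \ref{FlowProp},
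\[
x_t-X(t;\Gamma)=\xi(y)t^{-1}+O(t^{-2+\eps}),
\]
and for large $t$ the segment between these two points lies in $\cT$. We integrate $\partial_xW$ and $\partial_x\cV$ along this segment. Using \eqref{Tube} and \eqref{Expansion}, we obtain
\begin{equation}\label{Limits}
\begin{split}
W(t,x_t,y)&=w_\infty(y)+O(t^{-3}),\\
p_t(y):=t^2\big[\cV(t,x_t,y)-at-b(a)\big]&=3\xi(y)+O(t^{-1+\eps}).
\end{split}
\end{equation}
Moreover, $\partial_yp_t=-t^2/\cJ$ lies between two negative constants on $[-R,R]$. Hence $3\xi$ is continuous and strictly decreasing there, and we can define
\[
f_\infty(a,3\xi(y)):=f_0(y,w_\infty(y))\quad\text{for }|y|\le R,\qquad f_\infty(a,p):=0\quad\text{for all other }p.
\]

In the same way, $F_t(a,p_t(y))=f_0(y,W(t,x_t,y))$ for $|y|\le R$, and $F_t(a,p)=0$ for all other $p$. The function $y\mapsto f_0(y,W(t,x_t,y))$ vanishes at $y=\pm R$, and it is Lipschitz uniformly in $t$ by \eqref{Slope}. Therefore $F_t(a,\cdot)$ is Lipschitz on $\R$, uniformly in $t$ and $z\in\cK$.

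For $p=3\xi(y)$, this and \eqref{Limits} give $|F_t(a,p)-f_\infty(a,p)|\lesssim t^{-1+\eps}$. For any other $p$, either $F_t(a,p)=0$, or $p$ is within $O(t^{-1+\eps})$ of one of the points $p_t(\pm R)$, where $F_t$ vanishes. This proves \eqref{ModScat}. In particular, $f_\infty$ does not depend on the choice of $z$, and it is continuous as a locally uniform limit of continuous functions. The supports of the $F_t(a,\cdot)$ are uniformly bounded, so \eqref{Tube} gives
\[
\int_\R f_\infty(a,p)\,dp=\lim_{t\to\infty}t^2\rho(t,x_t(a))=2.
\]

\medskip

\emph{Step 4: the density.} Let $a\in\cA$, and choose a compact interval $I\subset\cA$ containing $a$ in its interior. On $I$, the map $\tilde a\mapsto x_t(\tilde a)$ is continuous and equals $\frac12\tilde at^2+O(t)$. For large $t$ it therefore takes the value $\frac12at^2$, and \eqref{Tube} shows that $t^2\rho(t,\frac12at^2)\to2$. Together with the bound on the upper limit in Proposition \ref{MainProp}, this completes the proof of \eqref{Decay}.

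Finally, the function $a\mapsto t^2\rho(t,\frac12at^2)$ is bounded by $A$. Since $|E|\le M/2$, it is supported in $\{|a|\le M/2+C/t\}$ for $t\ge1$. Hence \eqref{Profile} follows by dominated convergence.
\end{proof}

\section{Failure of the decay for H\"older data}\label{Holder}

The idea is to use \eqref{Scaling} to postpone a concentration to an arbitrarily late time, at a small cost in any H\"older norm. Infinitely many such solutions can then be superposed, because the field created by a cloud of particles is constant on either side of it.

\begin{proof}[Proof of Theorem \ref{HolderTheorem}]
For $n\ge2$, prescribe at time $t=1$ a nonnegative $C^1_c$ function whose density at $x=0$ is at least $n$, and solve \eqref{VP} in both time directions. We apply \eqref{Scaling} to this solution. The rescaled density is at least $n\lambda^{-2}$ at the point $(t,x)=(\lambda,0)$.

First choose $\ell$ so small that, for all $\lambda\ge1$, the rescaled initial datum is supported in $[-r_n,r_n]^2$, where $r_n:=2^{-n-3}$. As $\lambda\to\infty$ with $\ell$ fixed, this datum tends to $0$ uniformly and its Lipschitz norm stays bounded. It therefore tends to $0$ in $C^{1-1/n}$. We obtain classical solutions $f_n$, with densities $\rho_n$ and masses $M_n$, and times $t_n\ge n$, such that
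\[
\operatorname{supp}f_n(0)\subset[-r_n,r_n]^2,\qquad\Vert f_n(0)\Vert_{C^{1-1/n}}\le2^{-n},\qquad t_n^2\rho_n(t_n,0)\ge n.
\]
In particular $\sum_nM_n<\infty$. Let
\[
p_n:=1-2^{-n},\qquad e_n:=\frac12\sum_{k<n}M_k-\frac12\sum_{k>n}M_k,
\]
and define
\[
f(t,x,v):=\sum_{n\ge2}f_n\big(t,\ x-p_n(1+t)-\tfrac12e_nt^2,\ v-p_n-e_nt\big).
\]
The $n$-th term solves the Vlasov equation with its own field plus the constant field $e_n$. Its own field is bounded by $M_n/2$, so for $t\ge0$ its spatial support lies between the two points
\[
(p_n\pm r_n)(1+t)+\tfrac12\big(e_n\pm\tfrac12M_n\big)t^2.
\]
We have $p_n+r_n<p_{n+1}-r_{n+1}$ and $e_n+\frac12M_n=e_{n+1}-\frac12M_{n+1}$. Hence these intervals are disjoint and ordered at all times. On the $n$-th interval, the field created by the other terms is then exactly $e_n$, so $f$ solves \eqref{VP}.

The function $f$ is bounded, and it is compactly supported on bounded time intervals, so its density is bounded on such intervals. The series defining $f(0)$ converges in $C^\alpha$ for every $\alpha<1$. Finally, $t_n^2\Vert\rho(t_n)\Vert_{L^\infty}\ge n$ for all $n\ge2$.
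\end{proof}

\end{document}
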